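# Sharp Steady-State Expansions of Heterogeneous Mean-Field Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Ying recently proved, under nine assumptions, that the refined mean-field approximation of $M$ heterogeneous agents has steady-state error $o(M^{-1})$, and that the associated covariance approximation has error $O(M^{-3/2})$. We show that for unconstrained systems with smooth rates, uniform exponential stability alone gives error $O(M^{-2})$ in both approximations. This rate is optimal, and it also holds for the state probabilities of individual agents. It is the second case of an expansion to all orders in $1/M$. For nondegenerate noise, we characterize when a second-order approximation exists: the linearized dynamics must be uniformly stable, and the stationary mass outside a finite-time basin of attraction must be $O(M^{-2})$. For less regular drifts, we remove Ying's coupling assumption and find the optimal rate for every Hölder exponent. The results apply to heterogeneous power-of-$d$ load balancing for every $d$, load and finite buffer size.

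### The Role of Generative AI

This manuscript, including its proofs, was written by an AI system.

## 1 Introduction

Refined mean-field approximations add finite-size corrections to the deterministic limit of a large stochastic system. For homogeneous systems, Ying [8] bounded the steady-state mean-field error by Stein's method. Gast and Van Houdt [7] identified its $1/M$ term, and Gast, Bortolussi and Tribastone [6] identified its $1/M^2$ term. These results need only smoothness and exponential stability, but they rely on a population process whose dimension does not depend on $M$. For fully heterogeneous systems, Allmeier and Gast [1] proved $O(M^{-2})$ accuracy of refined marginal probabilities over finite time horizons. Ying [9] proved a first-order steady-state bound under an additional robustness condition.

The closest work is Ying's second-order theorem [10]. Let $X_\varphi$ be a stationary weighted occupancy and $x_\varphi^*$ its mean-field prediction. With $\beta_\varphi$ and $\Gamma_\varphi$ as in Section 2, define the errors $e_M(h)$ and $E_M$ by

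$$
\begin{aligned}
\mathbb E h(X_\varphi)&=h(x_\varphi^*)+\frac1M\Big(Dh(x_\varphi^*)[\beta_\varphi]+\tfrac12\operatorname{Tr}\big(D^2h(x_\varphi^*)\Gamma_\varphi\big)\Big)+e_M(h),\\
\operatorname{Cov}(X_\varphi)&=\Gamma_\varphi/M+E_M .
\end{aligned}\tag{1}
$$

Theorems 1 and 2 of [10] give $e_M(h)=o(M^{-1})$ and $E_M=O(M^{-3/2})$. A stronger hypothesis gives $e_M(h)=O(M^{-3/2})$ for linear $h$. Besides bounded rates and jumps, smoothness and exponential stability (A1–A4), those theorems assume robustness (A5), linear stability in $\ell_1$ (A6), a contracting coupling (A7), and two error conditions involving the stationary law (A8–A9).

For unconstrained systems whose rates have four derivatives, we remove A5–A9 and prove

$$
e_M(h)=O(M^{-2}),\qquad E_M=O(M^{-2}),\qquad \mathbb E W_m=w_m^*+\mu_m+O(M^{-2}).\tag{2}
$$

Here $h\in C^4$, $W_m$ is the state of agent $m$, and $w_m^*+\mu_m$ is its refined mean. The last estimate is the steady-state counterpart of the main theorem of [1], whose interaction model is included in ours.

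Theorem 1 gives an expansion to every order and replaces global stability by a necessary and sufficient tail condition. Theorem 2 deduces (2). Theorem 3 shows that linear stability is also necessary when the noise is nondegenerate. Theorem 4 treats the twice differentiable drifts of [10]. Under the structural conditions of that paper it removes A7, and under their sharper version it gives $E_M=O(M^{-2})$. Proposition 1 shows that these rates are optimal, so the additional smoothness in (2) is needed for the mean.

We use the Poisson equation of the mean-field flow, as in [8], and iterate it in the manner of [6, 3]. For exchangeable particles, long-time estimates based on the linearized dynamics appear in [2, 4]. Three further ingredients handle heterogeneity. The drift is smooth in a normalized $\ell_1$ norm, with bounds independent of $M$. Stability in $\ell_2$ implies stability in that norm. Finally, the Poisson equation can be localized, although the states of the chain typically stay far from the equilibrium in norm.

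## 2 Models

We condition throughout on the agent parameters $\theta_1,\dots,\theta_M$. Constants $C,c,\gamma>0$ may change from line to line and are independent of $M$ and of these parameters. All statements are for sufficiently large $M$.

### 2.1 Heterogeneous $M$-Agent CTMC

An agent in state $i\in\{0,\dots,n-1\}$ is represented by $e_i\in\mathbb R^{n-1}$, where $e_0=0$ and $n$ is fixed. Let $\mathcal D_{n-1}$ be the convex hull of the $e_i$. For $v\in\mathbb R^{n-1}$, put $v_0=1-\sum_{i\ge1}v_i$.

The system is an irreducible continuous-time Markov chain (CTMC) on $\mathcal W\subseteq\{e_0,\dots,e_{n-1}\}^M\subset\mathbb R^N$, where $N=(n-1)M$. Its generator is

$$
\mathcal Gg(w)=\sum_r q_r(w)\big(g(w+\Delta_r)-g(w)\big).
$$

A transition type $r$ consists of a set $I_r$ of at most $c_e$ agents, together with an initial state $i_{r,m}$ and a different final state for each $m\in I_r$. The constant $c_e$ is fixed. We write $W$ for a stationary sample. For a bounded weight $\varphi$, let

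$$
x_\varphi(w)=\frac1M\sum_m\varphi(\theta_m)w_m,\qquad X_\varphi=x_\varphi(W).
$$

### 2.2 Heterogeneous Mean-Field Model

Let $\mathcal D$ be compact and convex, with $\mathcal W\subseteq\mathcal D\subseteq\mathcal D_{n-1}^M$. The system is *unconstrained* if $\mathcal D=\mathcal D_{n-1}^M$.

Let $F$ and $Q$ extend the drift $\sum_rq_r\Delta_r$ and the noise $\sum_rq_r\Delta_r\Delta_r^\top$ from $\mathcal W$, with $F$ of class $C^2$ near $\mathcal D$ and $Q$ symmetric. The flow $\Phi_t$ of $\dot w=F(w)$ is assumed to preserve $\mathcal D$. Fix an equilibrium $w^*\in\mathcal D$, and put

$$
\begin{gathered}
U=W-w^*,\qquad x_\varphi^*=x_\varphi(w^*),\qquad J=DF(w^*),\\
R(w)=F(w)-J(w-w^*),\qquad \bar Q=Q(w^*).
\end{gathered}
$$

Let $V=\operatorname{span}(\mathcal D-w^*)$. By invariance, $F$ and its derivatives along $V$ take values in $V$.

Write $|\cdot|$ for the $\ell_1$ norm on $\mathbb R^{n-1}$, and set

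$$
\|u\|_1=\frac1M\sum_m|u_m|,\qquad \|u\|_2^2=\frac{u^\top u}M,\qquad \|u\|_\infty=\max_{m,i}|u_{m,i}|.
$$

We also use

$$
\ell_a(u)=\frac{a^\top u}M,\qquad v_a(w)=\frac{a^\top Q(w)a}M .
$$

The norm of $\ell_a$ with respect to $\|\cdot\|_1$ is $\|a\|_\infty$. For $h\in C^k(\mathcal D)$, with derivatives taken along $V$, define

$$
|h|_k=\max_{0\le j\le k}\sup\big\{|D^jh(w)[u_1,\dots,u_j]|:\ w\in\mathcal D,\ u_i\in V,\ \|u_i\|_1\le1\big\}.
$$

Thus $|h|_k\le C$ if, for each $j\le k$, all partial derivatives of order $j$ are $O(M^{-j})$. This holds for $C^k$ functions of weighted occupancies.

For a matrix $\Sigma$, let $H(\Sigma)=\sum_{a,b}\partial_a\partial_bF(w^*)\Sigma_{ab}$. When $J$ is stable on $V$ and $\bar Q$ has range in $V$, define

$$
\bar\Sigma=\int_0^\infty e^{Jt}\bar Qe^{J^\top t}dt,\qquad \mu=\frac12\int_0^\infty e^{Jt}H(\bar\Sigma)\,dt .
$$

Then $J\bar\Sigma+\bar\Sigma J^\top=-\bar Q$ and $2J\mu=-H(\bar\Sigma)$. The coefficients in (1) are those of [10]:

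$$
\beta_\varphi=\sum_m\varphi(\theta_m)\mu_m,\qquad \Gamma_\varphi=\frac1M\sum_{m,l}\varphi(\theta_m)\varphi(\theta_l)\bar\Sigma_{ml}.
$$

The model of [10], which we call the *field model*, has

$$
F_m(w)=f\big(w_m,\Psi(x_\chi(w));\theta_m\big)
$$

for a bounded weight $\chi\not\equiv0$. We include in it conditions A1–A3 of [10]: the total rate is $O(M)$, jumps are bounded as above, and $f,\Psi$ are $C^2$ with uniformly bounded first and second derivatives.

## 3 Smoothness and Stability

**Assumption 1.** We use the following conditions.

- **R$_k$ – Smooth rates.** Each $\Delta_r$ lies in $V$, and
$$
q_r(w)=\rho_r(w)\prod_{m\in I_r}w_{m,i_{r,m}},\qquad |\rho_r|_k\le CM^{1-|I_r|},
$$
where $\rho_r$ is $C^k$ near $\mathcal D$. The extensions $F$ and $Q$ are those given by these rates.

- **A4 – Uniform exponential stability** (as in [10]). For $w\in\mathcal D$ and $t\ge0$,
$$
\|\Phi_tw-w^*\|_2\le Ce^{-\gamma t}\|w-w^*\|_2 .
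$$

- **L – Linear stability.** For $u\in V$ and $t\ge0$,
$$
\|e^{Jt}u\|_1\le Ce^{-\gamma t}\|u\|_1 .
$$

Condition L is A6 of [10], restricted to $V$.

Consider an unconstrained field model with single-agent jumps and with $f$ affine in its first argument. There R$_k$ is just A3 with $k$ derivatives. Any $f$ can be replaced by its affine interpolation $\sum_{i\ge0}v_if(e_i,\cdot\,;\theta)$ without changing the chain.

Condition R$_k$ also allows rates that depend on the identities of all interacting agents. In the model of [1], each $d$-tuple interacts at rate $O(M^{1-d})$. Summing over the members of the tuple that keep their states gives R$_k$ for every $k$.

For $S\subseteq I_r$, write $q_r^S(w)=\rho_r(w)\prod_{m\in I_r\setminus S}w_{m,i_{r,m}}$.

**Lemma 1 (Sums over transitions).** *Assume R$_k$. If $l\le k$ and $|\psi_r|_l\le1$ for all $r$, then for every set $S$ of agents,*

$$
\Big|\sum_{r:I_r\supseteq S}q_r^S\psi_r\Big|_l\le CM^{1-|S|}.
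$$

**Proof.** Take $j\le l$ directions with $\|u_i\|_1\le1$, and put $\sigma_m=1+\sum_i|u_{i,m}|$. Then $\sum_m\sigma_m\le(1+j)M$. By Leibniz's rule,

$$
|D^j(q_r^S\psi_r)[u_1,\dots,u_j]|\le CM^{1-|I_r|}\prod_{m\in I_r\setminus S}\sigma_m .
$$

Each set of agents supports boundedly many types. Hence the types with $|I_r|=p$ contribute at most $CM^{1-p}(\sum_m\sigma_m)^{p-|S|}\le CM^{1-|S|}$. ∎

Under R$_k$, define a matrix $A_m(w)$ and a vector $a_m(w)$ by

$$
A_m(w)v+a_m(w)=\sum_{r:m\in I_r}q_r^{\{m\}}(w)\,v_{i_{r,m}}\Delta_{r,m}.
$$

Then $F_m(w)=A_m(w)w_m+a_m(w)$. By Lemma 1, the entries of $A_m$ and $a_m$ have bounded norm $|\cdot|_k$. Leibniz's rule gives

$$
\|D^jF(w)[u_1,\dots,u_j]\|_1\le C\prod_i\|u_i\|_1,\qquad j\le k.\tag{3}
$$

Moreover, on $V$,

$$
J=A+K,\qquad \|Ku\|_\infty\le C\|u\|_1,\tag{4}
$$

where $A$ is block diagonal with bounded blocks $A_m^*=A_m(w^*)$. The field model also satisfies (4), with $A_m^*$ the derivative of $f$ in its first argument. We call agent $m$ *mixing* if $\|e^{A_m^*t}\|\le Ce^{-\gamma t}$.

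**Lemma 2 (Stability in $\ell_1$).** *Assume (4).*

*(a) A4 implies L if the system is unconstrained. The same holds if $V$ has bounded codimension and $w^*$ is in the relative interior of $\mathcal D$.*

*(b) In an unconstrained system, L implies that every agent is mixing.*

**Proof.** (a) Differentiating A4 at $w^*$ gives

$$
\|e^{Jt}u\|_2\le Ce^{-\gamma t}\|u\|_2\tag{5}
$$

for $u$ in the cone generated by $\mathcal D-w^*$. In the interior case this cone is $V$. In the unconstrained case, let $o$ be the barycenter of $\mathcal D_{n-1}$ and put $u'_m=n|u_m|(o-w_m^*)$. Both $u'$ and $u+u'$ lie in the cone, and $\|u'\|_2\le C\|u\|_2$. So (5) holds on $V$ in both cases.

Let $\kappa$ be the codimension of $V$. It suffices to prove L for an extreme point $u$ of the unit ball of $(V,\|\cdot\|_1)$. Such a point has at most $\kappa+1$ nonzero coordinates. Otherwise, some nonzero $u'\in V$ supported on these coordinates satisfies $\sum_i\operatorname{sgn}(u_i)u'_i=0$, and $u\pm\varepsilon u'$ lie in the ball for small $\varepsilon$.

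Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues, with multiplicity, of the blocks of $A$ meeting the support of $u$. Both $d$ and the $|\lambda_j|$ are bounded. In the complexification of $V$, put

$$
u_j=\prod_{i\le j}(J-\lambda_i)u,\qquad y_j(t)=e^{Jt}u_j .
$$

Then $\|u_j\|_1\le C$. By the Cayley–Hamilton theorem, $\prod_i(A-\lambda_i)u=0$. Hence

$$
u_d=\sum_{j=1}^d\prod_{i>j}(A-\lambda_i)\,Ku_{j-1},
$$

and $\|u_d\|_\infty\le C$. By (5), $\|y_d(t)\|_1\le Ce^{-\gamma t}$.

Suppose that $\|y_j(t)\|_1\le Ce^{-\beta t}$ with $0<\beta\le\gamma$. We have $\dot y_{j-1}=\lambda_jy_{j-1}+y_j$. If $\operatorname{Re}\lambda_j\le-\beta/2$, integration from $0$ gives $\|y_{j-1}(t)\|_1\le Ce^{-\beta t/2}$. Otherwise, (5) shows that $e^{-\lambda_jt}y_{j-1}(t)\to0$ for each fixed $M$. Then

$$
y_{j-1}(t)=-\int_t^\infty e^{\lambda_j(t-s)}y_j(s)\,ds,
$$

which gives the same bound. After $d$ steps we obtain L for $u=u_0$.

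(b) Let $u$ be supported on agent $m$. Taking block $m$ in

$$
e^{At}u=e^{Jt}u-\int_0^te^{A(t-s)}Ke^{Js}u\,ds
$$

gives $\|e^{A_m^*t}\|\le Ce^{-\gamma t}+Ce^{Ct}/M$. This is below $1/2$ for a fixed large $t$ and all large $M$. The semigroup property finishes the proof. ∎

**Lemma 3 (Flow variations).** *Let $G$ be a $C^k$ vector field, $k\ge2$, on a finite-dimensional normed space. Assume $G(\xi^*)=0$ and $\|e^{DG(\xi^*)t}\|\le Ce^{-\gamma t}$. Assume that the derivatives of orders $1,\dots,k$ are bounded by $C$ on a convex set containing $\xi^*$ and a trajectory $\xi(t)$.*

*Then the first $k$ derivatives of $\xi(t)$ in its initial condition are bounded on bounded time intervals. If $\|\xi(t)-\xi^*\|\le Ce^{-\gamma t}$, they are $O(e^{-\gamma t})$. The bounds do not depend on the dimension.*

**Proof.** The variation of order $j$ solves $\dot v=DG(\xi(t))v+b_j(t)$. Here $b_1=0$. For $j\ge2$, $b_j$ is a sum of derivatives of $G$ applied to at least two variations of lower order. Gronwall's inequality gives the first claim.

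For the second, $\int_0^\infty\|DG(\xi(t))-DG(\xi^*)\|dt\le C$. Variation of constants and Gronwall's inequality therefore bound the propagator from $s$ to $t$ by $Ce^{-\gamma(t-s)}$. Inductively $b_j(s)=O(e^{-2\gamma s})$, and integration gives the claim. ∎

**Remark 1.** Condition A5 of [10] requires, for $w$ on the segment of each feasible jump $\Delta_r$, that

$$
\int_0^\infty\Big(\|D\Phi_t(w)[\Delta_r]\|_1^2+\|D^2\Phi_t(w)[\Delta_r,\Delta_r]\|_1\Big)dt\le CM^{-2}.
$$

Since $\|\Delta_r\|_1\le C/M$, Lemma 3 derives A5 from A4, L and (3) with $k=2$. That case of (3) holds in every field model with $f$ affine in its first argument.

Now assume R$_k$ with $k\ge2$, and L. By (3), $\|R(w)\|_1\le C\|w-w^*\|_1^2$. Also,

$$
\Phi_tw-w^*=e^{Jt}(w-w^*)+\int_0^te^{J(t-s)}R(\Phi_sw)\,ds.\tag{6}
$$

The usual linearization argument gives $\eta>0$ such that $\|\Phi_tw-w^*\|_1\le Ce^{-\gamma t}$ whenever $\|w-w^*\|_1<\eta$. Define

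$$
\mathcal B_\tau=\{w\in\mathcal D:\ \|\Phi_tw-w^*\|_1<\eta\text{ for some }t\le\tau\},\qquad p_M(\tau)=\mathbb P(W\notin\mathcal B_\tau).
$$

The set $\mathcal B_\tau$ is relatively open. For fixed $\tau$, trajectories starting in it converge to $w^*$ exponentially, with uniform constants. Under A4, $p_M(\tau)=0$ for a fixed large $\tau$.

**Lemma 4 (Smooth cutoffs).** *Assume R$_k$ with $k\ge2$, and L.*

*(a) There are a constant $\tau_0$ and a function $\zeta_0:\mathcal D\to[0,1]$, with $|\zeta_0|_k\le C$, that equals $1$ near $w^*$ and is supported in $\mathcal B_{\tau_0}$.*

*(b) For each fixed $\tau$, there are a constant $\tau'$ and a function $\zeta$, with $|\zeta|_k\le C$, that equals $1$ on $\mathcal B_\tau$ and is supported in $\mathcal B_{\tau'}$.*

**Proof.** Using Euclidean norms on the entries, put

$$
\psi(w)=\frac1M\sum_m\Big(\|A_m(w)-A_m^*\|^2+\|a_m(w)-a_m(w^*)\|^2+\|[K(w-w^*)]_m\|^2\Big).
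$$

Then $|\psi|_k\le C$ and $\psi(w)\le C\|w-w^*\|_1^2$. Since

$$
R_m(w)=(A_m(w)-A_m^*)w_m+a_m(w)-a_m(w^*)-[K(w-w^*)]_m,
$$

we also have $\|R(w)\|_1^2\le C\psi(w)$.

Let $\phi=\int_0^{\tau_0}\psi\circ\Phi_s\,ds$. By (6), L and Cauchy–Schwarz,

$$
\|\Phi_{\tau_0}w-w^*\|_1\le Ce^{-\gamma\tau_0}+C\phi(w)^{1/2}.
$$

We can therefore fix $\tau_0$ and $\delta>0$ with $\{\phi\le2\delta\}\subseteq\mathcal B_{\tau_0}$. Lemma 3 gives $|\phi|_k\le C$ and $\phi(w)\le C\|w-w^*\|_1^2$.

Let $b:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$. Then $\zeta_0=b\circ\phi$ satisfies (a), and it equals $1$ on a ball of fixed radius around $w^*$. For (b), choose a fixed $t_1$ such that $\Phi_{t_1}$ maps $\mathcal B_\tau$ into this ball. Take $\zeta=\zeta_0\circ\Phi_{t_1}$ and $\tau'=t_1+\tau_0$. ∎

## 4 Steady-State Expansion and Mean Refinement

### 4.1 Expansion to All Orders

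In this subsection, assume R$_{2k}$ with $k\ge1$, and L. Fix $\tau\ge\tau_0$. Let $T$ be a possibly empty set of boundedly many mixing agents.

An *observable* is a function $h(y,w)$ of $y=(y_m)_{m\in T}$ and $w\in\mathcal D$ that is affine in each block $y_m$. It is determined by its values at the vertices $y\in\{e_0,\dots,e_{n-1}\}^T$. Set

$$
|h|_l=\max_{y\text{ a vertex}}|h(y,\cdot)|_l,\qquad \tilde h(w)=h(w_T,w).
$$

Thus $\tilde h(W)$ may depend arbitrarily on the agents in $T$, and smoothly on the population.

Let $\hat\Phi_t$ be the flow of

$$
\hat F(y,w)=\big((A_m(w)y_m+a_m(w))_{m\in T},\,F(w)\big),
$$

which has the equilibrium $\xi^*=(w_T^*,w^*)$. For $w\in\bigcup_{t}\mathcal B_t$, define

$$
\mathcal Sh(y,w)=\int_0^\infty\big(h(\hat\Phi_t(y,w))-h(\xi^*)\big)dt .
$$

Put $\hat\Delta_r=((\Delta_{r,m})_{m\in T},\Delta_r)$ and $\hat q_r(y,w)=q_r^{I_r\cap T}(w)\prod_{m\in I_r\cap T}y_{m,i_{r,m}}$. For $j\ge1$, let $\mathcal L_jg$ be the observable whose values at the vertices are

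$$
\frac{M^j}{(j+1)!}\sum_r\hat q_r(y,w)\,D^{j+1}g(y,w)[\hat\Delta_r^{\otimes(j+1)}].\tag{7}
$$

The coefficients of the expansion are

$$
c_0(h)=h(\xi^*),\qquad c_i(h)=\sum_{j=1}^ic_{i-j}(\mathcal L_j\mathcal Sh).\tag{8}
$$

**Lemma 5 (Poisson equation and generator).**

*(a) With $\zeta$ from Lemma 4, $g=\zeta\,\mathcal Sh$ is an observable, and $|g|_l\le C|h|_l$ for $1\le l\le2k$. For $y\in\mathcal D_{n-1}^T$,*

$$
\big|Dg[\hat F]+h-h(\xi^*)\big|\le C|h|_1\mathbf 1\{w\notin\mathcal B_\tau\}.
$$

*(b) Every observable $g$ satisfies $|\mathcal L_jg|_l\le C|g|_{l+j+1}$ for $l\le2k$. For $w\in\mathcal W$ and $y=w_T$,*

$$
\mathcal G\tilde g(w)=Dg[\hat F]+\sum_{j=1}^{k-1}M^{-j}\mathcal L_jg+O(M^{-k}|g|_{k+1}).
$$

**Proof.** (a) The matrix $D\hat F(\xi^*)$ is bounded and block triangular, with diagonal blocks $A_m^*$ and $J|_V$. It is therefore uniformly exponentially stable.

For $w\in\mathcal B_{\tau'}$, the difference $v=y_m(t)-w_m^*$ solves

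$$
\dot v=(A_m^*+O(e^{-\gamma t}))v+O(e^{-\gamma t}),
$$

so it decays exponentially. Lemma 3 now applies to $\hat\Phi_t$. It shows that the integrand defining $\mathcal Sh$, and its first $l$ derivatives, are $O(|h|_le^{-\gamma t})$ on the support of $\zeta$.

Since $y_m(t)$ is affine in $y_m(0)$, the function $\mathcal Sh$ is affine in each $y_m$. Differentiating along the flow gives $D(\mathcal Sh)[\hat F]=h(\xi^*)-h$. The claim follows because $g=\mathcal Sh$ on the relatively open set $\mathcal B_\tau$.

(b) For $S\subseteq I_r\cap T$, let $\partial_S^r=\prod_{m\in S}\Delta_{r,m}\cdot\nabla_{y_m}$. Since $g$ is affine in each $y_m$,

$$
D^pg[\hat\Delta_r^{\otimes p}]=\sum_{S\subseteq I_r\cap T,\ |S|\le p}\frac{p!}{(p-|S|)!}\,\partial_S^rD_w^{p-|S|}g[\Delta_r^{\otimes(p-|S|)}].\tag{9}
$$

The term indexed by $S$ has norm $|\cdot|_l$ at most $CM^{|S|-p}|g|_{l+p}$. Multiply it by $\hat q_r$ and sum over the types with $I_r\cap T=S'\supseteq S$. By Lemma 1, the result has norm at most

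$$
CM^{1-p-|S'\setminus S|}|g|_{l+p}.\tag{10}
$$

Taking $p=j+1$ bounds $\mathcal L_jg$.

For the second claim, expand each increment of $g$ to order $k$ along its jump segment. The first-order terms sum to $Dg[\hat F]$. The terms of order $j+1$ sum to $M^{-j}\mathcal L_jg$. By (9) with $p=k+1$, the remainder is at most

$$
C|g|_{k+1}\sum_{S\subseteq T}M^{|S|-k-1}\sum_{r:I_r\supseteq S}q_r(w)\le C|g|_{k+1}M^{-k}.\qquad∎
$$

**Theorem 1 (Expansion to all orders).** *Assume R$_{2k}$ and L, and fix $\tau$ and $T$ as above. For $i<k$, the coefficient $c_i(h)$ satisfies $|c_i(h)|\le C|h|_{2i}$. It depends on $h$ only through its $w$-derivatives of order at most $2i$ at $w^*$. Moreover,*

$$
c\,p_M(\tau)\ \le\ \sup_{|h|_{2k}\le1}\Big|\mathbb E\tilde h(W)-\sum_{i=0}^{k-1}\frac{c_i(h)}{M^i}\Big|\ \le\ C\big(M^{-k}+p_M(\tau)\big).
$$

*In particular, the error is $O(M^{-k})$ if and only if $p_M(\tau)=O(M^{-k})$. For an unconstrained system, R$_{2k}$ and A4 alone give error $O(M^{-k})$, for every $T$ of bounded size.*

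**Proof.** Let $g=\zeta\,\mathcal Sh$. The trajectory from $w^*$ is constant. Hence the $w$-derivatives of $g$ at $w^*$, up to a given order, depend only on those of $h$ up to the same order. Since $2(i-j)+j+1\le2i$ for $j\ge1$, both claims about $c_i$ follow by induction from (8) and Lemma 5.

Let $|h|_{2k}\le1$. Stationarity gives $\mathbb E\mathcal G\tilde g(W)=0$. By Lemma 5,

$$
\mathbb E\tilde h(W)=h(\xi^*)+\sum_{j=1}^{k-1}M^{-j}\,\mathbb E(\mathcal L_jg)(W_T,W)+O\big(M^{-k}+p_M(\tau)\big).
$$

This proves the upper bound for $k=1$. For larger $k$, note that $|\mathcal L_jg|_{2(k-j)}\le C$. Apply the bound of order $k-j$ to $\mathcal L_jg$, and collect powers of $M$ using (8).

For the lower bound, take $h=1-\zeta_0$. It vanishes near $w^*$, so all its coefficients vanish. It also satisfies $|h|_{2k}\le C$ and $\mathbb Eh(W)\ge p_M(\tau_0)\ge p_M(\tau)$.

The last assertion follows from Lemma 2, since $p_M(\tau)=0$ for large $\tau$ under A4. ∎

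### 4.2 Covariance Approximation and Mean Refinement

**Theorem 2 (Second-order refinement).** *Assume R$_4$, L, and $p_M(\tau)=O(M^{-2})$ for some fixed $\tau$. Then every observable satisfies*

$$
\mathbb E\tilde h(W)=\tilde h(w^*)+D\tilde h(w^*)[\mu]+\tfrac12\operatorname{Tr}\big(D^2\tilde h(w^*)\bar\Sigma\big)+O(M^{-2}|h|_4).\tag{11}
$$

*Consequently, in (1), $e_M(h)=O(M^{-2})$ for $h\in C^4$, and $E_M=O(M^{-2})$. For distinct mixing agents $m$ and $l$,*

$$
\mathbb EW_m=w_m^*+\mu_m+O(M^{-2}),\qquad \operatorname{Cov}(W_m,W_l)=\bar\Sigma_{ml}+O(M^{-2}).
$$

*For an unconstrained system, R$_4$ and A4 alone imply these conclusions for all agents.*

**Proof.** Let $|h|_4\le1$ and $g=\zeta\,\mathcal Sh$. By Theorem 1, it remains to compute $c_1(h)=\mathcal L_1g(\xi^*)$.

Insert (9) into (7) with $j=1$. In a term with $S=I_r\cap T$, the rate involves only $y_S$, and the derivative involves only $y_{T\setminus S}$. Such a term is already affine in each $y_m$. By (10), the other terms sum to $O(M^{-1})$ on $\mathcal D_{n-1}^T$. We may therefore evaluate (7) directly at $\xi^*$, with error $O(M^{-1})$. This gives

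$$
c_1(h)/M=\tfrac12\operatorname{Tr}\big(D^2\tilde g(w^*)\bar Q\big)+O(M^{-2}).
$$

Near $w^*$ we have $D\tilde g[F]=\tilde h(w^*)-\tilde h$. Differentiating once and twice at $w^*$ gives, for $u,v\in V$,

$$
D\tilde g[Ju]=-D\tilde h[u],
$$

$$
D^2\tilde g[Ju,v]+D^2\tilde g[u,Jv]+D\tilde g\big[D^2F[u,v]\big]=-D^2\tilde h[u,v].
$$

Contract the second identity with $\bar\Sigma$. Using $J\bar\Sigma+\bar\Sigma J^\top=-\bar Q$, $H(\bar\Sigma)=-2J\mu$ and the first identity, we obtain

$$
\operatorname{Tr}(D^2\tilde g\,\bar Q)=2D\tilde h[\mu]+\operatorname{Tr}(D^2\tilde h\,\bar\Sigma).
$$

This proves (11).

For the consequences, apply (11) to functions of $x_\varphi(w)$, to coordinates of $y_m$, and to products of two centered coordinates. The biases are $O(M^{-1})$ by Theorem 1, so their products contribute $O(M^{-2})$ to the covariances. ∎

### 4.3 Necessity of the Conditions

**Theorem 3 (Characterization).** *Consider an unconstrained system with R$_4$ and $\bar Q\succeq cI$. The following are equivalent.*

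*(a) There is a linear functional $\Lambda$ of $(Dh(w^*),D^2h(w^*))$, possibly depending on the system, such that for all $h\in C^4(\mathcal D)$,*

$$
|\Lambda(h)|\le C|h|_4,\qquad \big|\mathbb Eh(W)-h(w^*)-\Lambda(h)/M\big|\le C|h|_4M^{-2}.
$$

*(b) Condition L holds, and $p_M(\tau)=O(M^{-2})$ for some fixed $\tau$.*

**Proof.** Theorem 1 shows that (b) implies (a). Assume (a). Once L is proved, the choice $h=1-\zeta_0$ gives the tail bound.

We use a finite-time form of Datko's argument [5]. Suppose that $\|G\|\le C_1$, and that $\int_0^{t_1}\|e^{Gt}a\|^2dt\le C_2\|a\|^2$ for all $a$. Integrating the derivative of $\|e^{Gt}a\|^2$ gives $\|e^{Gt}\|^2\le1+2C_1C_2$ for $t\le t_1$. Writing $e^{Gt_1}=e^{G(t_1-t)}e^{Gt}$ and integrating in $t$ then gives

$$
t_1\|e^{Gt_1}\|^2\le(1+2C_1C_2)C_2.\tag{12}
$$

*All agents are mixing.* The identity $F_m(w^*)=0$ says that

$$
\sum_{r:m\in I_r}q_r(w^*)\big(\phi(e_{i_{r,m}}+\Delta_{r,m})-\phi(e_{i_{r,m}})\big)=0
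$$

for affine $\phi$. Every function on $\{e_0,\dots,e_{n-1}\}$ has an affine extension, so we may take $\phi(v)=(v-w_m^*)(v-w_m^*)^\top$. This yields

$$
A_m^*\Pi_m+\Pi_mA_m^{*\top}+\bar Q_{mm}=0,\qquad \Pi_m=\sum_{i\ge0}w_{m,i}^*\phi(e_i)\succeq0 .
$$

Differentiate $b(t)^\top\Pi_mb(t)$ along $b(t)=e^{A_m^{*\top}t}b$. Since $\bar Q_{mm}\succeq cI$, we get $\int_0^\infty|b(t)|^2dt\le C|b|^2$. By (12), agent $m$ is mixing.

*Linear stability.* Let $\|b\|_\infty\le1$. Apply (a) to $\ell_b(w-w^*)^2$, to $\ell_b(w-w^*)\ell_b(R(w))$, and to $v_b$. All three have bounded norm $|\cdot|_4$, by (3) and Lemma 1. The second vanishes at $w^*$ together with its first two derivatives. Hence

$$
\begin{gathered}
\mathbb E\ell_b(U)^2=O(M^{-1}),\qquad \mathbb E[\ell_b(U)\ell_b(R(W))]=O(M^{-2}),\\
\mathbb Ev_b(W)=v_b(w^*)+O(M^{-1}).
\end{gathered}
$$

Stationarity gives $2M\,\mathbb E[\ell_b(U)\ell_b(F(W))]=-\mathbb Ev_b(W)$. For $a(t)=e^{J^\top t}a$ with $\|a\|_\infty\le1$, it follows that

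$$
\frac d{dt}\,M\,\mathbb E\ell_{a(t)}(U)^2\le-c\|a(t)\|_2^2+Ce^{Ct}/M .
$$

Thus $\int_0^{t_1}\|a(t)\|_2^2dt\le C$ for $M\ge M_0(t_1)$, with $C$ independent of $t_1$.

By (4), $\|K^\top b\|_\infty\le C\|b\|_2$. Since all agents are mixing, variation of constants gives

$$
\|a(t)\|_\infty\le Ce^{-\gamma t}+C\int_0^te^{-\gamma(t-s)}\|a(s)\|_2\,ds .
$$

Young's inequality yields $\int_0^{t_1}\|a(t)\|_\infty^2dt\le C$, again with $C$ independent of $t_1$. By (12), $e^{J^\top t_1}$ has norm at most $1/2$ in $\|\cdot\|_\infty$ for a fixed large $t_1$. Duality gives L. ∎

Some nondegeneracy is needed in Theorem 3. Slowing down independent agents leaves their stationary law unchanged, but it can destroy L.

## 5 Second-Order Approximation under Low Regularity

We now consider the field model without R$_k$. In this section $V$ may be either $\operatorname{span}(\mathcal D-w^*)$ or $\mathbb R^N$, provided that it contains the range of $\bar Q$. With $V=\mathbb R^N$, condition L is A6 of [10].

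**Assumption 2.** Let $\omega$ be nondecreasing, with $\omega(0+)=0$.

- **F$_\omega$ – Drift.** There are polynomials $P_m(z,v)$, affine in $v$ and of degree at most three in $z$, with bounded coefficients, such that
$$
|f(v,\Psi(x_\chi^*+z);\theta_m)-P_m(z,v)|\le\omega(|z|)|z|^2
$$
for $v\in\mathcal D_{n-1}$ and $|x_\chi^*+z|\le\sup|\chi|$.

- **N – Noise.** For each $\|b\|_\infty\le1$, there are boundedly many vectors $b_j$, with $\|b_j\|_\infty\le C$, such that for $w\in\mathcal W$,
$$
|v_b(w)-v_b(w^*)-\ell_{b_0}(w-w^*)|\le\sum_{j\ge1}\ell_{b_j}(w-w^*)^2 .
$$

The structural conditions S1 and S2 of [10] imply F$_\omega$ and N, respectively. Inside the neighborhoods specified in those conditions, this is Taylor's theorem. Outside them, the left sides are bounded by A1–A3. The sharper version of S1 gives $\omega(t)=Ct$.

The next lemma replaces the coupling argument of [10].

**Lemma 6 (Tail bound).** *In a field model with A4 and A5, for each fixed $\delta>0$,*

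$$
\sup_{\|a\|_\infty\le1}\mathbb P(|\ell_a(U)|>\delta)\le Ce^{-cM}.
$$

**Proof.** By A4, fix $t_1$ such that $\|\Phi_{t_1}w-w^*\|_1\le\delta/2$ on $\mathcal D$. At a point of a feasible jump segment, let $y_1(t)=D\Phi_t[\Delta_r]$ and $y_2(t)=D^2\Phi_t[\Delta_r,\Delta_r]$.

By A3, $\|DF[u]\|_1\le C\|u\|_1$ and $\|D^2F[u,u]\|_1\le C\|u\|_2^2\le CM\|u\|_1^2$. Gronwall's inequality bounds $\|y_1\|_1$, $\|y_2\|_1$ and $\|\dot y_2\|_1$ by $C/M$ on $[0,t_1]$. Since $y_2(0)=0$, A5 improves this to

$$
\|y_2(t)\|_1^2\le2\int_0^t\|y_2\|_1\|\dot y_2\|_1\,ds\le CM^{-3}.
$$

Put $Y(s,w)=\ell_a(\Phi_{t_1-s}w-w^*)$ and $d_r=D_wY[\Delta_r]=O(M^{-1})$. On $\mathcal W$ we have $\partial_sY=-\sum_rq_rd_r$, and jump $r$ changes $Y$ by $d_r+O(M^{-3/2})$. For $0<\lambda\le1$, therefore,

$$
(\partial_s+\mathcal G)e^{\lambda MY}\le C(\lambda^2M+\lambda\sqrt M)\,e^{\lambda MY}.
$$

Run the stationary chain on $[0,t_1]$, and use $Y(0,\cdot)\le\delta/2$. Markov's inequality gives

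$$
\mathbb P(\ell_a(U)>\delta)\le\exp\big(-\lambda M\delta/2+C\lambda^2M+C\lambda\sqrt M\big).
$$

Take $\lambda$ small, and repeat the argument with $-a$. ∎

**Theorem 4 (Rates under low regularity).** *Consider a field model with L, F$_\omega$ and N. There is $\eta_0>0$ such that the following hold, with $\pi_M=\mathbb P(|X_\chi-x_\chi^*|>\eta_0)$.*

*(a) We have $e_M(h)=o(M^{-1})$ for all $\varphi$ and all $h\in C^2$ if and only if $\pi_M=o(M^{-1})$. If $\pi_M=O(M^{-2})$, then $E_M=o(M^{-3/2})$.*

*(b) If $\omega(t)=Ct^\alpha$ with $0<\alpha\le2$, then for $h\in C^{2+\alpha}$,*

$$
e_M(h)=O\big(M^{-1-\alpha/2}+\pi_M\big),\qquad E_M=O\big(M^{-(3+\min\{\alpha,1\})/2}+\pi_M\big).
$$

*Under A4 and A5, $\pi_M\le Ce^{-cM}$. In an unconstrained system, L follows from A4.*

**Proof.** The last two assertions are Lemmas 6 and 2. Write $z=X_\chi-x_\chi^*$. Call $\ell_b=\ell_b(U)$ a *bounded form* if $\|b\|_\infty\le C$. The coordinates of $z$ are bounded forms.

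*The drift remainder.* By F$_\omega$, the polynomials $P_m$ reproduce $F$ and its first two derivatives at $w^*$. Expanding them in monomials of $z$ gives, for $\|b\|_\infty\le1$,

$$
\ell_b(R(W))=\tfrac12\ell_b(H(UU^\top))+Z_3+Z_4+O(\omega(|z|)|z|^2).\tag{13}
$$

The first three terms are sums of boundedly many products of two, three and four bounded forms, respectively. Each product contains a coordinate of $z$. In particular, $|\ell_b(R(W))|\le C|z|\sum_j|\ell_{b_j}|$ for boundedly many bounded forms.

*A moment identity.* Let $\|a\|_\infty\le1$. By L and the Hahn–Banach theorem, there are vectors $a(t)$ with $\|a(t)\|_\infty\le Ce^{-\gamma t}$ and $\ell_{a(t)}=\ell_a\circ e^{Jt}$ on $V$. For $\phi\in C^1(\mathbb R)$ with $\phi(0)=0$, differentiating $\mathbb E\phi(\ell_a(e^{Jt}U))$ gives

$$
\mathbb E\phi(\ell_a)=\int_0^\infty\mathcal N_\phi(a(t))\,dt,\qquad \mathcal N_\phi(b)=-\mathbb E[\phi'(\ell_b)\ell_b(JU)].\tag{14}
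$$

With $\delta_r=\ell_b(\Delta_r)$, stationarity gives

$$
\begin{aligned}
\mathcal N_\phi(b)={}&\mathbb E[\phi'(\ell_b)\ell_b(R(W))]\\
&+\mathbb E\sum_rq_r(W)\big\{\phi(\ell_b+\delta_r)-\phi(\ell_b)-\phi'(\ell_b)\delta_r\big\}.
\end{aligned}\tag{15}
$$

We use only homogeneous $\phi$, so it suffices to estimate (15) for $\|b\|_\infty\le1$.

*Absolute moments.* Let $m_s=\sup_{\|a\|_\infty\le1}\mathbb E|\ell_a|^s$ for $2\le s\le4$. Take $\phi(x)=|x|^s$, and split the first term of (15) according to whether $|z|\le\eta_0$. Hölder's inequality gives

$$
m_s\le C\big(\eta_0m_s+\pi_M+M^{-1}m_s^{1-2/s}+M^{1-s}\big),
$$

with $C$ independent of $s$ and $\eta_0$. Choose $\eta_0=1/(2C)$. Young's inequality yields

$$
m_s\le C(M^{-s/2}+\pi_M).\tag{16}
$$

Put $\varepsilon=M^{-2}+\pi_M$. Then $m_4$, $m_2^2$ and $m_2/M$ are all $O(\varepsilon)$.

*Signed moments.* The choice $\phi(x)=x$ gives $\mathbb E\ell_a=O(m_2)$. By A1, A2 and N, $v_b(w^*)$ is bounded. Hence N gives

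$$
\mathbb Ev_b(W)=v_b(w^*)+O(m_2),\qquad \mathbb E[\ell_bv_b(W)]=O(m_2).
$$

For $\phi(x)=x^3$, the right side of (15) is

$$
O(m_4)+\frac3M\mathbb E[\ell_bv_b(W)]+O(M^{-2})=O(\varepsilon).
$$

By (14) and polarization, every product of three bounded forms has expectation $O(\varepsilon)$. This cancellation is the source of the improvement over [10], where these products are bounded in absolute value.

*Covariance and mean.* Define

$$
d_1=\mathbb E[\omega(|z|)|z|^2],\qquad d_2=\sup_{\|b\|_\infty\le1}\mathbb E[\omega(|z|)|z|^2|\ell_b|]\le Cd_1 .
$$

For $\phi(x)=x^2$, equations (13) and (15) give $\mathcal N_\phi(b)=v_b(w^*)/M+O(\varepsilon+d_2)$. Since $\bar Q$ has range in $V$, (14) yields

$$
\mathbb E\ell_a^2=a^\top\bar\Sigma a/M^2+O(\varepsilon+d_2).
$$

Polarizing and subtracting the products of biases gives $E_M=O(\varepsilon+d_2)$.

Inserting the polarized estimate into (13) gives

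$$
\mathbb E\ell_b(R(W))=\tfrac12\ell_b(H(\bar\Sigma))+O(\varepsilon+d_1).
$$

By (14) with $\phi(x)=x$, we obtain $\mathbb E\ell_a=\ell_a(\mu)+O(\varepsilon+d_1)$.

Expand $h$ at $x_\varphi^*$ to order two, or to order three in case (b) with $\alpha>1$. The estimates above give $e_M(h)=O(\varepsilon+d_1+d_1')$. Here $d_1'$ is defined like $d_1$, with $X_\varphi-x_\varphi^*$ in place of $z$ and the Taylor modulus of $h$ in place of $\omega$.

In case (b), $d_1+d_1'\le Cm_{2+\alpha}$ and $d_2\le Cm_{3+\min\{\alpha,1\}}$. So (16) proves (b).

In case (a), enlarge $\omega$ to dominate the modulus of $h$. For every $t>0$,

$$
d_1+d_1'\le C\big(\omega(t)m_2+t^{-2}m_4\big),\qquad d_2\le C\big(\omega(t)m_3+t^{-1}m_4\big).
$$

Letting $M\to\infty$ and then $t\downarrow0$ proves both upper bounds in (a).

Conversely, take $\varphi=\chi$ and $h(x)=\sum_i(x_i-x_{\chi,i}^*)^4$. This is a combination of fixed monomials with bounded coefficients, so $e_M(h)=o(M^{-1})$. Since $e_M(h)=\mathbb Eh(X_\chi)\ge c\,\pi_M$, the claim follows. ∎

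**Proposition 1 (Sharpness).** *The powers of $M$ in Theorem 1, in (2) and in Theorem 4(b) cannot be improved, even under A4.*

**Proof.** Take $n=2$ and $M$ even. Half of the agents flip independently at rate $1/2$. Let $z$ be their occupancy fraction minus $1/2$. The other agents move $0\to1$ at rate $1/2+\psi(z)$, and $1\to0$ at rate $1/2-\psi(z)$. Let $z'$ be their occupancy fraction minus $1/2$. We take $\psi(z)=z^3+z^4$ or $\psi(z)=\max\{z,0\}^{2+\alpha}$.

With $u_m=w_m-1/2$, the drifts are $-u_m$ and $\psi(z)-u_m$. Hence A4 holds, $J=-I$, $\mu=0$ and $\bar\Sigma=I/4$. Condition A5 follows from Remark 1. Condition N holds because $v_b(w)-v_b(w^*)=O(z^2)$.

The first choice of $\psi$ satisfies every R$_k$, and also F$_\omega$ with $\omega(t)=t^2$. The second satisfies F$_\omega$ with $\omega(t)=t^\alpha$.

Stationarity, applied to $z'$ and $zz'$, gives

$$
\mathbb Ez'=\mathbb E\psi(z),\qquad \operatorname{Cov}(z,z')=\tfrac12\mathbb E[z\psi(z)].
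$$

The refined approximation predicts zero for both. The law of $z$ is symmetric, and $\mathbb E|z|^s\ge(2M)^{-s/2}$ for $s\ge2$. For the first choice, both errors are therefore at least $cM^{-2}$. For the second, they are at least $cM^{-1-\alpha/2}$ and $cM^{-(3+\alpha)/2}$.

By polarization, the covariance error appears in the variance of $z+z'$ or of $z-z'$. By symmetry, each agent in the second half has marginal error $\mathbb Ez'$. Finally, $h=z^{2k}$ has $c_i(h)=0$ for $i<k$, while $\mathbb Eh\ge(2M)^{-k}$. ∎

## 6 Applications

### 6.1 Heterogeneous Power-of-$d$ Choices with Any Finite Buffer

There are $M$ servers, each holding at most $B$ jobs, with service rates $\nu_m\in[\underline\nu,\bar\nu]\subset(0,\infty)$. Jobs arrive at rate $\lambda M$. Each job samples $d$ servers uniformly with replacement and joins a shortest sampled queue, with ties broken uniformly. It is lost if that queue is full. The case $d=B=2$ was treated in [10].

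**Corollary 1.** *For all fixed $d,B\ge1$ and $\lambda>0$, the expansion of Theorem 1 has error $O(M^{-k})$ for every $k$, and all conclusions of Theorem 2 hold.*

**Proof.** We extend the weighted-norm argument of [10]. Let $s_{m,i}=\sum_{j\ge i}w_{m,j}$ and $x_i=M^{-1}\sum_ms_{m,i}$. A server with $i<B$ jobs receives arrivals at rate

$$
\alpha_i(x)=\lambda\sum_{j=0}^{d-1}x_i^jx_{i+1}^{d-1-j}.
$$

So every R$_k$ holds. The drift is

$$
\dot s_{m,i}=\alpha_{i-1}(x)(s_{m,i-1}-s_{m,i})-\nu_m(s_{m,i}-s_{m,i+1}),\qquad 1\le i\le B.
$$

The flow preserves the product of simplices, so it has an equilibrium by Brouwer's theorem. In these coordinates, the Jacobian has nonnegative off-diagonal entries.

Put $\vartheta=\min\{1,\underline\nu/(2\lambda d)\}$. Let $\sigma_i=1+\vartheta+\dots+\vartheta^{i-1}$ for $1\le i\le B$, and $\sigma_0=\sigma_{B+1}=0$. Then

$$
\sum_{m,i}\sigma_i\dot s_{m,i}=\lambda M\sum_i\sigma_i(x_{i-1}^d-x_i^d)-\sum_{m,i}\nu_m(\sigma_i-\sigma_{i-1})s_{m,i}.
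$$

Its derivative in $s_{m,i}$ is

$$
\lambda dx_i^{d-1}(\sigma_{i+1}-\sigma_i)-\nu_m\vartheta^{i-1}\le-\tfrac12\underline\nu\vartheta^{i-1}\le-\gamma\sigma_i,\qquad \gamma=\frac{\underline\nu\vartheta^{B-1}}{2B}.
$$

These derivatives are the weighted column sums of the Jacobian. Hence the flow and its linearization contract at rate $\gamma$ in the $\ell_1$ norm with weights $\sigma_i/M$. That norm is uniformly equivalent to $\|\cdot\|_1$. So L holds, and $p_M(\tau)=0$ for a fixed $\tau$. By Lemma 2(b), all agents are mixing. ∎

### 6.2 A Stable System with No Contracting Coupling

Condition A7 of [10] asks for a path metric $d$ on the transition graph, and a coupling, whose generator satisfies $\mathcal G^cd\le-cd$ at all neighboring pairs. The following example shows that this excludes some smooth stable systems.

Take $n=2$, $\theta_m\in[1,2]$ and $z=M^{-1}\sum_mw_m-1/2$. Agent $m$ moves $0\to1$ at rate $\theta_me^{-10z}$, and $1\to0$ at rate $\theta_me^{10z}$.

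**Proposition 2.** *This system satisfies A4 and every R$_k$, so Theorems 1 and 2 apply. It violates A7 for every choice of metric and coupling.*

**Proof.** Condition R$_k$ is immediate. With $u_m=w_m-1/2$,

$$
\frac d{dt}\frac1M\sum_m\frac{u_m^2}{\theta_m}=-2z\sinh(10z)-4\cosh(10z)\|u\|_2^2\le-4\|u\|_2^2,
$$

which gives A4.

Given a path metric, choose neighbors $w,w'$ at minimal distance $d_0$, say with $w_m=0$ and $w'_m=1$. Put $\phi(w)=w_m-\sum_{l\ne m}w_l$. The metric dominates $d_0$ times the Hamming distance. So $d(x,x')\ge d_0(\phi(x')-\phi(x))$ for all states, with equality at $(w,w')$. Every coupling therefore satisfies

$$
\mathcal G^cd(w,w')\ge d_0\Big(F_m(w')-F_m(w)+\sum_{l\ne m}\big(F_l(w)-F_l(w')\big)\Big).
$$

With $z=z(w)$, the first difference is at least $-(4+o(1))e^{10|z|}$. Every term of the sum is positive. At least $M/2-1$ terms come from agents in the majority state, and each of these is at least $(1-e^{-10/M})e^{10|z|}$. The sum is thus at least $(5-o(1))e^{10|z|}$, so $\mathcal G^cd(w,w')>0$. ∎

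## 7 Conclusion

For unconstrained heterogeneous systems with smooth rates, uniform exponential stability is enough for a steady-state expansion to all orders. The refined approximation has the optimal error $O(M^{-2})$ for performance functions, covariances and individual marginals. With nondegenerate noise, this accuracy is equivalent to linear stability together with a tail bound. Agents with unbounded state spaces, and unconstrained systems with arbitrarily slow agents, are not covered.
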